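# Finding Perfect Matching Cuts in $k$-chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect matching cut is an edge cut that is a perfect matching. A graph is $k$-chordal if it has no induced cycle on more than $k$ vertices. Le and Telle asked for the complexity of Perfect Matching Cut on $k$-chordal graphs. The problem was known to be polynomial-time solvable for $k\le 4$ and NP-complete for $k\ge 8$. We settle the three remaining cases by giving a polynomial-time algorithm for $5$-chordal graphs and proving NP-completeness for $6$-chordal graphs. This yields a complexity dichotomy for all $k$. The algorithm also covers all graphs without an asteroidal triple.

## 1 Introduction

Let $G=(V,E)$ be a graph. If $V$ is split into two non-empty sets, the edges between them form an *edge cut*. An edge cut is a *matching cut* if it is a matching, and a *perfect matching cut* if it is a perfect matching. The problems Matching Cut and Perfect Matching Cut ask whether a given graph has such a cut. A third variant, Disconnected Perfect Matching, asks for a perfect matching that contains a matching cut.

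Matching cuts go back to Graham [4], and Chvátal [2] showed that Matching Cut is NP-complete. Heggernes and Telle [6] proved the same for Perfect Matching Cut, which stays NP-complete for bipartite graphs of large girth [9] and for cubic bipartite planar graphs [1].

In this work we consider graphs without long induced cycles. Moshi [13] solved Matching Cut for $4$-chordal graphs in 1989. Le and Telle [9] solved Perfect Matching Cut for chordal graphs and asked for its complexity on $k$-chordal graphs with $k\ge4$. The question was repeated by Lucke, Paulusma and Ries [12]. The best results so far are due to Le and Le [8], who gave a polynomial-time algorithm for $k=4$ and proved NP-completeness for $k=8$. They left the cases $k\in\{5,6,7\}$ open; see Table 1.

| | $k\le4$ | $k=5$ | $k=6$ | $k=7$ | $k\ge8$ |
|---|---|---|---|---|---|
| Perfect Matching Cut | P [8] | **P** | **NP-c** | **NP-c** | NP-c [8] |
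| Matching Cut | P [13] | open | open | open | NP-c [8] |
| Disconnected Perfect Matching | P [8] | open | open | open | NP-c [8] |

*Table 1: Matching cut problems on $k$-chordal graphs. The bold entries are new.*

We answer the question completely. Perfect Matching Cut is polynomial-time solvable for $5$-chordal graphs (Theorem 7) and NP-complete for $6$-chordal graphs (Theorem 8).

Our algorithm builds on the approach of Lucke, Marchand and Olbrich [10] to Minimum Matching Cut on $H$-free graphs, which develops that of [11, 12]. They colour a small set of vertices together with its neighbourhood. They then restrict the uncoloured components by joining induced paths through the coloured part, and often settle the remaining choices with a bipartite matching. We close such paths into induced cycles.

Since a $5$-chordal graph may contain arbitrarily long induced paths, a bounded number of branching steps no longer suffices. We therefore move the coloured set through the graph. For this we use the path argument of Gyárfás [5], in the form given for $k$-chordal graphs by Kosowski, Li, Nisse and Suchan [7].

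The difficulty is that an uncoloured component may interact with its neighbours in exponentially many ways. Our main lemma shows that *one* colouring of the component is enough to recover all of them. Every possible interaction is reached by recolouring disjoint subgraphs that have only two neighbours each, and these choices can be made by a flow computation.

Our hardness proof follows Le and Le [8] in reducing from Positive 1-in-3 SAT and in using cliques to keep induced cycles short. New gadgets allow us to work with a single large clique.

## 2 Preliminaries

All graphs are finite and simple. Let $G=(V,E)$ be a graph on $n$ vertices. For $S\subseteq V$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbour in $S$, and $N[S]=S\cup N(S)$. We identify induced paths and connected components with their vertex sets. A *hole* is an induced cycle on at least four vertices. Two disjoint sets are *anticomplete* if there is no edge between them.

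A *colouring* gives every vertex the colour red or blue. A *partner* of a vertex is a neighbour of the other colour, and an edge between partners is *bichromatic*. A colouring is *valid* if every vertex has at most one partner, and *perfect* if every vertex has exactly one. A valid colouring may use only one colour. The following facts are well known, see e.g. [11].

**Observation 1.** *A graph has a perfect matching cut if and only if it has a perfect colouring. In a valid colouring no bichromatic edge lies in a triangle, so every clique on at least three vertices is monochromatic.*

Connected components can be coloured independently. Until the end of Section 3, we therefore let $G$ be a connected $5$-chordal graph. Our algorithm solves two kinds of subproblems, which we call pieces and links.

A *piece* is a pair $(P,D)$ in which $P$ is an induced path, $D$ is a component of $G-N[P]$, and no proper subpath $P'$ of $P$ satisfies $N(D)\subseteq N(P')$. The vertices of $N(D)$ are the *border vertices*. There is at least one, and each of them has a neighbour in $P$. The next lemma is the standard argument of [5, 7].

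**Lemma 2.**

1. *If $W$ is an induced path and $D$ is a component of $G-N[W]$, then $(P,D)$ is a piece for some subpath $P$ of $W$.*
2. *If $(P,D)$ is a piece, then $|P|\le3$, and $P\cup\{v\}$ induces a path for some border vertex $v$.*

*Proof.* For the first statement, take a minimal subpath $P$ of $W$ with $N(D)\subseteq N(P)$.

The second statement is clear if $|P|=1$. Let $P=p_1\dots p_\ell$ with $\ell\ge2$. By minimality, there are border vertices $u$ and $v$ whose only neighbours in $P$ are $p_1$ and $p_\ell$, respectively. Join $u$ and $v$ by their edge if they are adjacent, and by a shortest path through $D$ otherwise. Together with $P$, this gives a hole on at least $\ell+2$ vertices. Hence $\ell\le3$, and $v$ is as required. ∎

A *border colouring* of a piece $(P,D)$ is a valid colouring $\chi$ of $G[P\cup N(D)]$. It is determined by the colours and the partners of the vertices of $P$. So there are $O(n^4)$ pieces, each with $O(n^3)$ border colourings.

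A *solution* of $(P,D,\chi)$ is a valid colouring of $G[P\cup N(D)\cup D]$ that extends $\chi$ and gives every vertex of $D$ a partner. Its *pattern* is the set of border vertices that have a partner in $D$.

Let $u$ and $u'$ be non-adjacent vertices. A component $T$ of $G-\{u,u'\}$ that contains a common neighbour of $u$ and $u'$ is a *link* with *ends* $u$ and $u'$. Note that $N(T)=\{u,u'\}$ and that there are $O(n^3)$ links.

Suppose that $u$ and $u'$ have been given different colours. An *orientation of $T$ towards $u$* is an extension of these colours to $T$ such that, in $G[T\cup\{u,u'\}]$, every vertex of $T\cup\{u\}$ has exactly one partner and $u'$ has none.

## 3 Polynomial-Time Results

We first compare two solutions of the same piece. Fix a piece $(P,D)$ and a border colouring $\chi$, and let $G'=G[P\cup N(D)\cup D]$. Let $\psi$ and $\varphi$ be solutions, and let $M_\psi$ and $M_\varphi$ be their sets of bichromatic edges. Both sets are matchings.

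A vertex of $G'$ is *changed* if $\psi$ and $\varphi$ colour it differently. All changed vertices lie in $D$. An edge belongs to the symmetric difference $M_\psi\triangle M_\varphi$ if and only if exactly one of its endvertices is changed.

An *alternating path* is a component of the graph formed by the edges of $M_\psi\triangle M_\varphi$ that is a path. Every vertex of $D$ has a partner in both solutions, and $P$ is anticomplete to $D$. So an alternating path avoids $P$ and joins two border vertices. We can thus write it as
$$A=u_0\,z_1\,u_1\,z_2\dots z_r\,u_r,$$
where the $z_i$ are changed, the $u_i$ are unchanged, $u_{i-1}z_i\in M_\psi$ and $z_iu_i\in M_\varphi$. The colours of $u_0,\dots,u_r$ alternate, and so do the colours of $z_1,\dots,z_r$ in either solution.

As both solutions are valid, the following facts hold in $G'$.

- **(F1)** The changed neighbours of $u_i$ are its neighbours on $A$. The unchanged neighbours of $z_i$ are $u_{i-1}$ and $u_i$.
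- **(F2)** If an unchanged vertex has a changed neighbour, then all its unchanged neighbours have its colour.
- **(F3)** Every changed neighbour of $z_i$ has the same colour as $z_i$ in both solutions.

For (F2) and (F3), note that a vertex incident to an edge of $M_\psi\triangle M_\varphi$ is not incident to an edge of $M_\psi\cap M_\varphi$. From (F1) and (F2) we get one more fact.

- **(F4)** If $u_i$ and $u_j$ have different colours, then they are non-adjacent, and a common neighbour of them in $G'$ is adjacent to both along $A$.

We call $m\in\{1,\dots,r-1\}$ a *tip* if $u_{m-1}$ and $u_{m+1}$ are adjacent.

**Lemma 3.** *Every alternating path $A$ has the following properties.*

1. *The vertices $z_1,\dots,z_r$ are pairwise non-adjacent.*
2. *For every $i\in\{1,\dots,r\}$, one of $i-1$ and $i$ is a tip, or both $u_{i-1}$ and $u_i$ are border vertices. No two tips are consecutive.*
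3. *Every $z_i$ lies in a link $T_i\subseteq D$ with ends $u_{i-1}$ and $u_i$ that contains no other vertex of $A$.*

*Proof.* We show the three properties in turn.

▷ **Claim 3.1.** Property 1 holds.

*Proof.* Suppose that $G[\{z_1,\dots,z_r\}]$ has a component $C$ with at least two vertices. Let $z_i$ be its first and $z_j$ its last vertex on $A$. By (F3) they have the same colour, so $i$ and $j$ have the same parity. Hence $u_{i-1}$ and $u_j$ have different colours.

Let $Q$ be a shortest path from $z_i$ to $z_j$ in $C$. Let $X$ consist of $P$, the part of $A$ from $u_0$ to $u_{i-1}$, and the part of $A$ from $u_j$ to $u_r$. Then $G[X]$ is connected. By (F1) and the choice of $C$, the only edges between $X$ and $C$ are $u_{i-1}z_i$ and $z_ju_j$. By (F4), a shortest path from $u_{i-1}$ to $u_j$ in $G[X]$ has at least four vertices. Together with $Q$, it forms a hole on at least six vertices, a contradiction. ◁

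Fix $i$ and write $u=u_{i-1}$, $z=z_i$ and $u'=u_i$. Let $X_i=(P\cup A)\setminus\{u,z,u'\}$. This set induces a connected graph, and it contains a neighbour of $u$ and a neighbour of $u'$. By (F1) and Claim 3.1, it contains no neighbour of $z$.

A shortest path from $u$ to $u'$ through $X_i$ has at least two inner vertices by (F4), and it forms a hole with $z$. As $G$ is $5$-chordal, it is of the form $u\,x\,y\,u'$.

▷ **Claim 3.2.** Property 2 holds, and $xy\in M_\psi\cup M_\varphi$.

*Proof.* By Claim 3.1, at most one of $x$ and $y$ is changed. If exactly one is changed, then $xy\in M_\psi\cup M_\varphi$. If it is $y$, then (F1) gives $y=z_{i+1}$ and $x=u_{i+1}$, so $i$ is a tip. If it is $x$, then $i-1$ is a tip in the same way.

Now let $x$ and $y$ be unchanged. By (F2), they have the colours of $u$ and $u'$, respectively, so $xy$ is bichromatic. Again by (F2), neither of them lies on $A$. Hence $x,y\in P$, and therefore $u$ and $u'$ are border vertices.

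Finally, suppose that both $m$ and $m+1$ are tips. Then
$$u_{m-1}\;z_m\;u_m\;u_{m+2}\;z_{m+2}\;u_{m+1}$$
is a cycle on six vertices. It has no chord by (F1), (F4) and Claim 3.1, a contradiction. ◁

▷ **Claim 3.3.** There is no path from $z$ to $X_i$ in $G'-\{u,u'\}$.

*Proof.* Suppose otherwise. As $G[X_i]$ is connected, there is a path from $z$ to $\{x,y\}$ in $G'-\{u,u'\}$. Let $z=w_0\,w_1\dots w_t$ be a shortest one, and let $w_{t+1}$ be the vertex of $\{x,y\}$ other than $w_t$. By Claim 3.2 and Observation 1, the edge $xy$ lies in no triangle of $G'$. So $w_0\dots w_{t+1}$ is an induced path.

By (F1) and Claim 3.1, the vertex $w_1$ is changed and does not lie on $A$. By (F1), it is therefore not adjacent to any of $u_0,\dots,u_r$. By (F3), it has the colour of $z$, and so it is adjacent to neither $z_{i-1}$ nor $z_{i+1}$ (if they exist).

Let $a\ge1$ and $b\ge1$ be smallest such that $uw_a$ and $u'w_b$ are edges. These indices exist because the path contains $x$ and $y$, and both are at least $2$. The cycles $u\,w_0\dots w_a$ and $u'\,w_0\dots w_b$ are holes, so $a,b\le3$. By (F4), we have $a\ne b$. We assume that $a=2$ and $b=3$, as the other case is symmetric.

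Since $w_2$ is adjacent to $w_1$, it is not $z_{i-1}$. So $w_2$ is unchanged by (F1), and it has the colour of $u$ by (F2). It does not lie on $A$, again because it is adjacent to $w_1$.

If $w_3$ were unchanged, then by (F2) it would have both the colour of $w_2$ and the colour of $u'$, which is impossible. Hence $w_3$ is a changed neighbour of $u'$, that is, $w_3=z_{i+1}$. But then $w_2$ lies on $A$ by (F1), a contradiction. ◁

Let $T_i$ be the component of $G'-\{u,u'\}$ that contains $z$. By Claim 3.3, it avoids $X_i$. It contains no border vertex, as border vertices have a neighbour in $P\subseteq X_i$. Thus $T_i\subseteq D$, and so $T_i$ is also a component of $G-\{u,u'\}$. By (F4), it is a link. This proves Property 3. ∎

The links in Lemma 3 depend on $\varphi$, which our algorithm will not know. Moreover, links may overlap in general. We now define a family of disjoint links that depends only on $\psi$ and contains all the links we need.

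The *core* of $\psi$ consists of the border vertices and of all vertices that lie on a monochromatic path of $G[D\cup N(D)]$ between two distinct border vertices. A link $T\subseteq D$ is *free* for $\psi$ if $\psi$ restricts to an orientation of $T$ and one of the following holds.

- **(a)** Both ends of $T$ are border vertices.
- **(b)** There is a hole $k\,z\,q\,z'\,k'$ in which $k$ and $k'$ are core vertices of the same colour, such that $T$ has ends $k$ and $q$ and contains $z$, and $z'$ lies in a link $T'\subseteq D$ with ends $k'$ and $q$.

The core can be computed in polynomial time with Menger's theorem, and hence so can the free links.

**Lemma 4.** *No free link contains an end of a free link. Consequently, distinct free links are disjoint and anticomplete.*

*Proof.* Consider a link in $D$ whose ends have different colours. A path between two border vertices that enters this link passes through both of its ends, so it is not monochromatic. Hence the link contains no core vertex. This applies to every free link, and also to the link $T'$ in (b).

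It remains to consider a vertex $q$ as in (b). Suppose that $q$ lies in a free link $T^*$. Let $k^*$ and $q^*$ be the ends of $T^*$, where $k^*$ is in the core. The paths $q\,z\,k$ and $q\,z'\,k'$ start inside $T^*$, end outside $T^*$, and share only $q$. So one of them contains $k^*$ and the other contains $q^*$.

As $z$ and $z'$ are not in the core, we have $k^*\in\{k,k'\}$. The rest of the argument is symmetric in $(k,z,T)$ and $(k',z',T')$, so let $k^*=k$. The ends of $T^*$ have different colours, so $q^*\ne k'$, and hence $q^*=z'$.

Now $T^*$ contains a common neighbour $w$ of $k$ and $z'$. We have $w\ne q$ because $k$ and $q$ are non-adjacent, and $w\ne k'$ because $k'$ is in the core. As $w$ is adjacent to $z'\in T'$, it follows that $w\in T'$. So $k$ lies in $T'$ or is an end of $T'$. Neither is possible, and the first statement follows.

Each free link is connected and avoids the ends of every other free link. So two free links that intersect or are joined by an edge are equal. ∎

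By Lemma 4, we can *reorient* any set of free links simultaneously. That is, we can replace the colouring of each of them by another orientation while keeping all other colours. The following lemma is the key to our algorithm.

**Lemma 5.** *Let $\psi$ and $\varphi$ be solutions of $(P,D,\chi)$. Then some free links of $\psi$ can be reoriented so as to obtain a solution with the same pattern as $\varphi$.*

*Proof.* Let $A$ be an alternating path, and let $T_1,\dots,T_r$ be the links from Lemma 3. Every partner of $u_{i-1}$ or $u_i$ in either solution lies on $A$, and $z_i$ is the only vertex of $A$ in $T_i$. So $\psi$ orients $T_i$ towards $u_{i-1}$, and $\varphi$ orients it towards $u_i$.

We show that every $T_i$ is free for $\psi$. By Property 2, the set $\{1,\dots,r\}$ splits into pairs $\{m,m+1\}$, one for each tip $m$, and single indices $i$ for which $u_{i-1}$ and $u_i$ are border vertices. For a single index, (a) holds.

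Consider a maximal run of consecutive pairs, covering the indices $s+1,\dots,t$. By maximality, $u_s$ and $u_t$ are border vertices. Hence all vertices of the monochromatic path $u_s\,u_{s+2}\dots u_t$ are in the core. For every tip $m$ of the run, the cycle $u_{m-1}\,z_m\,u_m\,z_{m+1}\,u_{m+1}$ is a hole by (F1), (F4) and Property 1. So (b) holds for $T_m$ and for $T_{m+1}$.

Now, for every alternating path, recolour all its links $T_i$ as in $\varphi$. Each inner vertex $u_i$ exchanges its partner $z_{i+1}$ for $z_i$. The vertex $u_0$ loses its partner, and $u_r$, which had no partner in $\psi$, gains one. So we obtain a solution. The patterns of $\psi$ and $\varphi$ differ exactly in the endvertices of the alternating paths, and therefore the new solution has the pattern of $\varphi$. ∎

We say that a piece is *processed* if, for each of its border colourings, we have stored one solution or know that none exists. A link is *processed* if, for both ways of giving its ends different colours and for each of its ends, we have stored one orientation towards that end or know that none exists.

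The next lemma takes the place of the bipartite matching step in [10, 12].

**Lemma 6.** *Let $W$ be an induced path, let $R\subseteq V$ satisfy $N(R)\subseteq N[W]$, and let*
$$B=W\cup N(R)\cup(R\cap N[W]).$$
*Suppose that all pieces $(P,D)$ with $D\subseteq R\setminus B$ and all links contained in $R\setminus B$ are processed. Let $\chi$ be a colouring of $B$. Let a non-empty set $I(v)\subseteq\{0,1\}$ be given for every $v\in B$, and let $I(v)=\{1\}$ for $v\in R\setminus B$.*

*Then, in polynomial time, we can extend $\chi$ to $G[B\cup R]$ such that the number of partners of every vertex $v$ lies in $I(v)$, or conclude that no such extension exists.*

*Proof.* If $\chi$ is not valid, we return `no`. As $N(R)\subseteq N[W]$, every component $D$ of $G[R\setminus B]$ is a component of $G-N[W]$, and $N(D)\subseteq B$. By Lemma 2, we find a piece $(P_D,D)$ with $P_D\subseteq W$. The colouring $\chi$ restricts to a border colouring of this piece. If there is no solution for it, we return `no`. Otherwise, let $\psi_D$ be the stored solution.

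Colour every $D$ by $\psi_D$. Let $\mathcal T$ be the set of all links that are free for one of the solutions $\psi_D$, and let $U$ be their union. By Lemma 4, the links in $\mathcal T$ are pairwise disjoint and anticomplete, and their ends lie outside $U$. We keep the colours outside $U$. For $v\in(B\cup R)\setminus U$, let $f(v)$ be the number of partners of $v$ outside $U$.

We now assign every link in $\mathcal T$ to one of its ends towards which it has an orientation. We require that, for every $v\in(B\cup R)\setminus U$, the sum of $f(v)$ and the number of links assigned to $v$ lies in $I(v)$. This asks for a subgraph of a bipartite graph with lower and upper bounds on the degrees, which is a standard flow problem. If an assignment exists, we use the stored orientations and obtain an extension as required. Otherwise, we return `no`.

It remains to justify the answer `no`. Suppose that a required extension $\varphi$ exists. Then $\chi$ is valid, and $\varphi$ restricts to a solution of every piece $(P_D,D)$. So all the solutions $\psi_D$ exist. By Lemma 5, we can reorient free links of each $\psi_D$ to get a solution with the same pattern as $\varphi$. After doing so for every $D$, each vertex of $B\cup R$ has as many partners as it has in $\varphi$. Hence the flow problem is feasible. ∎

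**Theorem 7.** *Perfect Matching Cut is polynomial-time solvable for $5$-chordal graphs.*

*Proof.* Let $G$ be a connected $5$-chordal graph. By Observation 1, it suffices to search for a perfect colouring. We process all pieces $(P,D)$ and all links $T$ in non-decreasing order of their sizes $|D|$ and $|T|$.

**Processing a piece.** Let $(P,D)$ be a piece with a border colouring $\chi$. By Lemma 2, there is a border vertex $v$ such that $W=P\cup\{v\}$ induces a path. At most one neighbour of $v$ in $D$ can be a partner of $v$, so we branch over the $O(n)$ possible colourings of $N(v)\cap D$.

In each branch we apply Lemma 6 with $R=D$. We set $I(w)=\{1\}$ for $w\in N(v)\cap D$ and $I(w)=\{0,1\}$ for $w\in P\cup N(D)$. The required extensions are exactly the solutions that agree with the branch. As $v$ has a neighbour in $D$, the set $R\setminus B$ is smaller than $D$. So the pieces and links needed in Lemma 6 have already been processed. We store one solution if some branch yields one.

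**Processing a link.** Let $T$ be a link with differently coloured ends $u$ and $u'$, and let $z\in T$ be a common neighbour of them. In an orientation towards $u$, the vertex $u'$ has no partner. So $z$ has the colour of $u'$, its partner is $u$, and its other neighbours have the colour of $z$. This determines the colouring of $N[z]$.

We apply Lemma 6 with $R=T$ and $W=\{z\}$. We set $I(u')=\{0\}$ and $I(w)=\{1\}$ for all other vertices $w$. The required extensions are exactly the orientations towards $u$. Again, $R\setminus B$ is smaller than $T$.

**The whole graph.** Once everything is processed, we choose a vertex $p$, colour it red, and branch over the $O(n)$ choices for its partner. This colours $N[p]$. We apply Lemma 6 with $R=V$, $W=\{p\}$ and $I(w)=\{1\}$ for every $w$. The graph $G$ has a perfect colouring if and only if some branch succeeds, and in that case we have found one.

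There are $O(n^7)$ pairs of a piece and a border colouring, and $O(n^3)$ links. Each of them needs $O(n)$ applications of Lemma 6. Hence the total running time is polynomial. ∎

## 4 Hardness Results

We reduce from Positive 1-in-3 SAT. An instance consists of a set of variables and a set of clauses, where each clause is a set of three variables. The question is whether some truth assignment makes exactly one variable of every clause true. This problem is NP-complete [3, 14].

**Theorem 8.** *Perfect Matching Cut is NP-complete for $6$-chordal graphs.*

*Proof.* The problem is clearly in NP. Take an instance of Positive 1-in-3 SAT with at least one clause. We use two kinds of gadgets, each with designated vertices called *ports*.

- A *switch* consists of a cycle $a_1\,a_2\,q_2\,q_1$ and two further vertices $b_1$ and $b_2$, with edges $b_1q_1$ and $b_2q_2$. Its ports are $a_1,a_2,b_1,b_2$.
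- A *selector* consists of a cycle $c_1\,c_2\,c_3\,c_4\,c_5$ and two further vertices $s$ and $t$, with edges $c_2s$ and $st$. Its ports are $c_1,c_3,t$.

For every clause $C$, the graph $G$ contains a selector, and a switch $S_{x,C}$ for each $x\in C$. We label the three ports of the selector with the three variables of $C$. In addition, $G$ contains a clique $K$ with the following vertices.

- For every clause $C$, there is a vertex $k_C$. It is adjacent to the port $a_1$ of $S_{x,C}$ for each $x\in C$.
- For every clause $C$ and every $x\in C$, there is a vertex $\ell_{x,C}$. It is adjacent to the port $b_1$ of $S_{x,C}$ and to the port labelled $x$ of the selector of $C$.
- For every variable $x$, we order the clauses containing $x$ cyclically. For each such clause $C$, with successor $C'$, there is a vertex $r_{x,C}$. It is adjacent to the port $a_2$ of $S_{x,C}$ and to the port $b_2$ of $S_{x,C'}$. If $x$ occurs only once, then $C'=C$.

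There are no other edges. Thus every port has exactly one neighbour in $K$, the other gadget vertices have none, and the gadgets are the components of $G-K$.

▷ **Claim 8.1.** $G$ is $6$-chordal.

*Proof.* A hole that avoids $K$ lies in a gadget and has at most five vertices. Any other hole meets the clique $K$ in one vertex or in two consecutive vertices. Its remaining vertices form an induced path between two ports of one gadget.

A switch has no induced path on five vertices. In a selector, the induced paths between ports are
$$c_1c_2c_3,\qquad c_1c_5c_4c_3,\qquad t\,s\,c_2c_1,\qquad t\,s\,c_2c_3 .$$
So the hole has at most $4+2=6$ vertices. ◁

By Observation 1, the clique $K$ is monochromatic in every perfect colouring. From now on we let $K$ be red. A colouring of a gadget is *good* if it gives every vertex of the gadget exactly one partner in $G$. In a good colouring, a blue port has its partner in $K$, so all its neighbours inside the gadget are blue.

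▷ **Claim 8.2.** A switch has exactly two good colourings. Its set of blue ports is $\{a_1,a_2\}$ in one of them and $\{b_1,b_2\}$ in the other.

*Proof.* If $b_i$ is blue, then $q_i$ is blue. If $b_i$ is red, then its partner must be $q_i$. So $q_1$ and $q_2$ are always blue, and hence exactly one of $a_i$ and $b_i$ is red for $i=1,2$. If one of $a_1$ and $a_2$ is blue, then so is the other. This leaves the two stated colourings, and both are good. ◁

▷ **Claim 8.3.** In every good colouring of a selector exactly one port is blue, and each of the three ports can be the blue one.

*Proof.* As in the previous claim, $s$ is always blue. So exactly one of $t$ and $c_2$ is red.

If $t$ is blue, then $c_2$ is red and has partner $s$, so $c_1$ and $c_3$ are red. Colouring $c_4$ and $c_5$ blue gives a good colouring.

If $t$ is red, then $c_2$ is blue, and exactly one of $c_1$ and $c_3$ is red. Colouring $c_1,c_5$ blue and $c_3,c_4$ red gives a good colouring, and so does the reverse choice. ◁

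A colouring in which $K$ is red is perfect if and only if it is good on every gadget and every vertex of $K$ has exactly one blue neighbour. We say that a switch is *on* if $a_1$ and $a_2$ are blue.

First suppose that $G$ has a perfect colouring. Because of the vertices $r_{x,C}$, the switches of a variable $x$ are either all on or all off. We set $x$ to true if they are on. Every vertex $k_C$ has exactly one blue neighbour, so every clause contains exactly one true variable.

Now suppose that a truth assignment makes exactly one variable of every clause true. We turn on exactly the switches of the true variables. In each selector, we let the blue port be the one labelled with the true variable of its clause. Then every $k_C$ and every $r_{x,C}$ has exactly one blue neighbour. So does every $\ell_{x,C}$: this neighbour lies in the selector if $x$ is true, and in the switch otherwise. Hence the colouring is perfect. ∎

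## 5 Conclusion

Every $k$-chordal graph is $(k+1)$-chordal. Theorems 7 and 8 therefore give the following dichotomy, which answers the question of [9, 12].

**Theorem 9.** *For an integer $k\ge3$, Perfect Matching Cut on $k$-chordal graphs is*

- *polynomial-time solvable if $k\le5$,*
- *NP-complete if $k\ge6$.*

Every hole on at least six vertices contains an asteroidal triple. Hence Theorem 7 also solves the problem for all graphs without an asteroidal triple.

We have not settled the cases $k\in\{5,6,7\}$ for Matching Cut and Disconnected Perfect Matching. Our reduction does not apply to these problems, because it relies on every vertex needing a partner in the cut. Our algorithm uses the same requirement to ensure that alternating paths end at border vertices. For both problems one may assume that each side of the cut is connected, a property that is central in [10]. It would be interesting to know whether this makes them polynomial-time solvable on $7$-chordal graphs.
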